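\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\def\para#1{\vskip .4\baselineskip\noindent{\bf #1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Stochastic Lotka-Volterra Reaction-Diffusion Systems:\\
Space-Time White Noise Induces Coexistence\\ for Every Competition Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

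\begin{document}
\maketitle

\begin{abstract}
We consider $N$ competing species that diffuse on a circle and are driven by
independent multiplicative space-time white noises. Fix any competition matrix
and any positive stochastic growth rates. We prove that all the species coexist
once the noise is strong enough: the system converges in total variation to a
unique invariant measure under which every species is present everywhere. The
noise threshold and the local persistence bounds do not depend on the length of
the habitat. A noise intensity polynomial in $N$ is sufficient, and for some
matrices a polynomial intensity is necessary. Coexistence also holds on long
intervals with the Neumann boundary condition. Neither diffusion alone nor
noise alone has this effect.
\end{abstract}

\section{Introduction}
The classical model for $N$ competing species is
\begin{equation}\label{ode}
\frac{dU_i}{dt}=U_i\Big(m_i-\sum_{j=1}^Na_{ij}U_j\Big),\qquad i=1,\dots,N,
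\end{equation}
with birth rates $m_i$, self-limitation rates $a_{ii}>0$, and competition rates
$a_{ij}\ge0$. Two species with $m_1,m_2>0$ have a globally attracting positive
equilibrium exactly when
\begin{equation}\label{classical}
m_1>a_{12}m_2/a_{22}\quad\text{and}\quad m_2>a_{21}m_1/a_{11}.
\end{equation}
In particular, no choice of birth rates gives stable coexistence when
$a_{12}a_{21}\ge a_{11}a_{22}$. Adding diffusion does not remove this
obstruction, because spatially constant solutions still obey \eqref{ode}.

Environmental noise does not remove it either. For the system
\begin{equation}\label{sde}
dU_i=U_i\Big(m_i-\sum_{j=1}^Na_{ij}U_j\Big)dt+\sigma_iU_i\,dB_i(t),
\end{equation}
the two-species criterion is again \eqref{classical}, with $m_i$ replaced by the
stochastic growth rate $m_i-\sigma_i^2/2$; see \cite{HN18,DY17}. Once these
rates are given, the size of the noise has no bearing on the criterion.

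Nguyen and Yin \cite{NY21} combined the two effects in the system
\begin{equation}\label{main}
\frac{\partial U_i}{\partial t}=d_i\Delta U_i+U_i\Big(m_i-\sum_{j=1}^Na_{ij}U_j\Big)
+\sigma_iU_i\dot W_i,\qquad i=1,\dots,N,
\end{equation}
where the $\dot W_i$ are independent space-time white noises. For two species
on an interval they proved well-posedness and a sufficient condition for
extinction. They asked for conditions that decide between coexistence and
extinction, and for uniqueness of the invariant measure. For one species,
survival under weak noise and extinction under strong noise (with $m$ fixed)
were proved in \cite{KKMS23}. F\"oldes and Stacy \cite{FS26} built a general
persistence theory for stochastic reaction-diffusion systems. Their criteria
involve invasion rates, which are averages over invariant measures on the
boundary and are not explicit. They also show that a deterministic persistence
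criterion survives weak noise.

The question we address is whether noise can \emph{create} coexistence among
strong competitors. Ecologists have long argued that independent clumping of
species can do so \cite{AS81,Che85}. Recently Al-Hiyasat, Swartz, Gore, and
Kardar \cite{ASGK26} predicted that spatiotemporal noise stabilizes arbitrarily
many strong competitors with random interactions. Their evidence consists of
simulations and a moment closure on a fully connected network of patches. We
know of no proof of such an effect for \eqref{main}, even for two species.

Our results are as follows. On a circle of length $L$, a rare species without
competitors grows at the rate
\begin{equation}\label{lambda}
\lambda_i=m_i-\frac{\sigma_i^2}{2L}-\frac{\sigma_i^4}{48d_i}.
\end{equation}
The main result is Theorem \ref{thm-main}. Suppose that
$d_i,a_{ii},\lambda_i\in[1/b,b]$ and $a_{ij}\le b$. If
\[
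\min_i\sigma_i\ge(2bN)^{\gamma},
\]
where $\gamma$ is an absolute constant, then \emph{all $N$ species coexist, for
every $L\ge1$}. Nothing else is assumed about the matrix. It may describe a
strict hierarchy, bistability, or cyclic dominance. Theorem \ref{thm-conv} shows
that polynomial growth in $N$ cannot be avoided. Theorem \ref{thm-neu} treats
the Neumann problem of \cite{NY21}. Theorem \ref{thm-crit} applies at every
noise level: species with $\lambda_i\le0$ die out, and \eqref{classical} with
$\lambda_i>0$ in place of $m_i$ gives coexistence even when the inequalities are
not strict. As for \eqref{sde}, systems are compared at equal stochastic growth
rates, so the It\^o coefficient $m_i$ increases with $\sigma_i$.

The proof has two parts. First, Jensen's inequality for directed polymers shows
that a competitor driven by an independent noise lowers the growth rate of a
species by at most $a_{ij}$ times its \emph{mean} density. Second, strong noise
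makes this mean density small, because a species is limited by its own rare and
high peaks. Near the extinction threshold, the mean density was predicted to
vanish faster than the growth rate by Tu, Grinstein, and Mu\~noz \cite{TGM97}.
We prove the quantitative form that we need. For this we use a functional from
the work of Dunlap, Gu, and Komorowski on the periodic Kardar-Parisi-Zhang (KPZ)
equation \cite{DGK23,GK24}, together with a multiscale argument.

Section \ref{sec:for} formulates the problem and Section \ref{sec:est} contains
basic estimates. Section \ref{sec:coe} gives conditions for coexistence and
extinction. Section \ref{sec:noi} proves the main result, Section \ref{sec:neu}
handles the Neumann condition, and Section \ref{sec:con} concludes. The appendix
states the known results on the linear equation that we use.

\section{Formulation}\label{sec:for}
The habitat $\cO$ is the circle $\T_L=\R/L\mathbb Z$ with $L\ge1$. In Section
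\ref{sec:neu} it is $[-L/2,L/2]$, $L\ge2$, with the Neumann condition. Section
\ref{sec:est} and Propositions \ref{prop-per} and \ref{prop-erg} cover both
cases.

By the \emph{coefficients} we mean the numbers $d_i,\sigma_i,a_{ii}>0$,
$a_{ij}\ge0$, and $\lambda_i\in\R$. Then $m_i$ is determined by \eqref{lambda}.
Constants $C$ may depend on the coefficients but, unless stated otherwise, not
on $L$ or on the initial value. We write $\|\cdot\|_q$ for the norm of
$L^q(\Omega)$, $\langle f,g\rangle=\int fg$, and $\ln_\pm x=\max(\pm\ln x,0)$.

\para{Solutions and coexistence.}
Let $E_+=C(\cO,[0,\infty)^N)$ and $E_{++}=C(\cO,(0,\infty)^N)$. For each initial
value in $E_+$, \eqref{main} has a unique global mild solution in $E_+$. Its
supremum norm has all moments on bounded time intervals, and it defines a Feller
process. This is \cite[Section 3]{NY21}, whose proofs apply to any $N$ and to the
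circle.

\begin{deff}
The species \emph{coexist} if there is an invariant probability measure $\pi$
with $\pi(E_{++})=1$ such that, whenever no component of $U(0)\in E_+$ vanishes
identically, the law of $U(t)$ converges to $\pi$ in total variation, and
$t^{-1}\int_0^tF(U(s))ds\to\int F\,d\pi$ a.s.\ for each bounded measurable $F$.
\end{deff}

Such a $\pi$ is the only invariant probability measure on $E_{++}$. Moreover,
$\lim_{t}\PP(\min_{i,x}U_i(t,x)>\eps)$ does not depend on $U(0)$ and tends to
$1$ as $\eps\to0$.

\para{A single species.}
Dropping the index, a species without competitors solves
\begin{equation}\label{single}
\partial_tu=d\Delta u+u(m-au)+\sigma u\dot W .
\end{equation}
Let $\rho(t)$ be the supremum of $\E u(t,x)$ over $x$ and over all nonnegative
continuous initial values. By the Markov property it decreases to a limit
$\rho$. For species $j$ we write $u_j$, $\rho_j(t)$, and $\rho_j$.

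\para{The polymer measure.}
Let $P_{s,t}f(x)=\int\cZ(s,y;t,x)f(y)dy$ be the solution operator of
\begin{equation}\label{lin}
\partial_tz=d\Delta z+mz+\sigma z\dot W,
\end{equation}
and let $Z(t)=P_{0,t}1$. For a fixed realization of the noise, the kernels
\[
Q_{s,t}(x,dy)=\frac{Z(s,y)\cZ(s,y;t,x)}{Z(t,x)}\,dy
\]
are the transition probabilities of a Markov process $(X_s)_{0\le s\le t}$ that
runs backward from $X_t=x$. This is the continuum polymer \cite{AKQ14}, and we
denote its expectation by $\bE_{t,x}$.

Let $I=\cO$ on the circle and $I=[0,1]$ otherwise. Put $Z^I(t)=P_{0,t}\1_I$ and
$\bE^I_{t,x}=\bE_{t,x}[\,\cdot\mid X_0\in I]$. Then
\begin{equation}\label{marg}
\bE^I_{t,x}f(X_s)=\frac{P_{s,t}\big(fZ^I(s)\big)(x)}{Z^I(t,x)} .
\end{equation}

On the circle, $B$ denotes a Brownian bridge on $[0,L]$ with variance parameter
$\sigma^2/(2d)$, independent of everything else. We set $\nu=e^B/\int e^B$. The
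law of $\nu$ is invariant under rotations.

\section{Basic estimates}\label{sec:est}

\begin{lem}\label{lem-mom}
For $q\ge2$ and every initial value,
$\|U_i(t,x)\|_q\le C_q+2\|U_i(0)\|_\infty\1_{\{t<1\}}$. For $s,t\ge2$,
\[
\|U_i(t,x)-U_i(s,y)\|_q\le C_q\big(|x-y|^{1/2}+|t-s|^{1/4}\big).
\]
The constants depend on the $m_j$ only through a bound on $\max_j|m_j|$.
\end{lem}

\begin{proof}
Let $A\ge|m_i|$, $a=a_{ii}$, and $n(t)=\sup_x\|U_i(t,x)\|_q$. Write the mild
equation with the semigroup of $d_i\Delta-A$. The remaining drift is at most
$(m_i+A)^2/(4a)\le A^2/a$. Since $U_i\ge0$, the Burkholder-Davis-Gundy
inequality gives
\[
n(t)\le e^{-At}n(0)+\frac Aa+C_q\Big(\int_0^te^{-2A(t-s)}
\big(1+(t-s)^{-1/2}\big)n(s)^2ds\Big)^{1/2}.
\]
Let $w(t)=e^{-At/2}n(0)+A/a$, so that $w(s)\le e^{A(t-s)/2}w(t)$. If $A$ is at
least some $A_0=A_0(q)\ge10$, the last term is at most
$\frac12w(t)\sup_{s\le t}n(s)/w(s)$. Hence $n\le2w$.

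In particular, if $n\le8A/a$ at some time, then $n\le4A/a$ after a further time
$5/A$. Apply this with $A=2^jA_0,2^{j-1}A_0,\dots,A_0$, where $j$ is large. The
total time used is at most $10/A_0\le1$, which proves the first bound. The
second follows from the first by the usual heat kernel estimates
\cite[Lemma 4.1]{NY21}.
\end{proof}

\begin{lem}[Feynman-Kac formula]\label{lem-fk}
Let $V,g,z$ be adapted fields on $[0,t]\times\cO$ that are a.s.\ bounded and have
bounded moments of all orders. Suppose that
$\partial_tz=d\Delta z+(m-V)z+g+\sigma z\dot W$ in the mild sense. Then a.s.
\[
z(t,x)=Z(t,x)\,\bE_{t,x}\Big[z(0,X_0)e^{-\int_0^tV(\tau,X_\tau)d\tau}
+\int_0^t\frac gZ(s,X_s)\,e^{-\int_s^tV(\tau,X_\tau)d\tau}ds\Big].
\]
\end{lem}

\begin{proof}
The stochastic Fubini theorem and uniqueness give
$z(t)=P_{0,t}z(0)+\int_0^tP_{s,t}(g-Vz)(s)ds$. Thus $w=z/Z$ satisfies
$w(t)=Q_{0,t}w(0)+\int_0^tQ_{s,t}(g/Z-Vw)(s)ds$. For fixed noise this is a
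Volterra equation with Markov kernels and a bounded potential. Iterating it
yields the series expansion of the stated formula.
\end{proof}

Applied to differences of solutions, Lemma \ref{lem-fk} gives the comparison
principles used below. For example, \eqref{single} preserves order,
$u(t)\le P_{s,t}u(s)$, and $U_j\le u_j$ when the two have the same noise and
initial value. It also shows that $U(t)\in E_{++}$ a.s.\ for $t>0$ if no
component of $U(0)$ vanishes identically.

\begin{lem}\label{lem-Z}
{\rm(i)} On either habitat or on $\R$, we have
$\|Z^I(t,x)\|_q+\|Z^I(t,x)^{-1}\|_q\le C_{q,T}$ for $t\le T$ and $x\in I$.

{\rm(ii)} On the circle, $\lambda t-C\sqrt t\le\E\ln Z(t,x)\le\lambda t$ for
$t\ge4$.
\end{lem}

\begin{proof}
(i) The positive moments are standard, and $\E Z^I(t,x)\ge1/C_T$. For the
negative moments we use Ehrhard's inequality, as Paouris and Valettas do in
\cite{PV18}. Let $\xi_k$ be the coordinates of the noise in an orthonormal basis
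$(e_k)$ of bounded functions, and let $Z_n=\E[Z^I(t,x)\mid\xi_1,\dots,\xi_n]$.
By the chaos expansion, $Z_n$ is an average over Brownian paths $\beta$ of
\[
e^{mt}\1_I(\beta_0)\exp\sum_{k\le n}\big(\alpha_k\xi_k-\alpha_k^2/2\big),
\qquad\alpha_k=\sigma\int_0^te_k(s,\beta_s)ds .
\]
So $\ln Z_n$ is convex in $\xi$. By \cite{Ehr83}, the function
$y\mapsto\Phi^{-1}(\PP(\ln Z_n\le y))$ is concave, where $\Phi$ is the standard
normal distribution function. The Paley-Zygmund and Markov inequalities give
$c>0$ and $y_1<y_2$, independent of $n,t,x,L$, with
$\PP(\ln Z_n\le y_1)\le1-c$ and $\PP(\ln Z_n\le y_2)\ge1-c/2$. Concavity then
yields a uniform Gaussian bound on the lower tail of $\ln Z_n$. Let
$n\to\infty$.

(ii) By (A2), $\E\ln P_{0,t}\nu(0)=\lambda t+\E\ln\nu(0)$, that is,
$\E\ln(P_{0,t}e^B)(0)=\lambda t$. Since $B$ is centered, Jensen's inequality
gives the upper bound. Let $|y|$ be the distance to $0$ and let
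$\theta=t^{-1/2}$. By H\"older's inequality,
\[
(P_{0,t}e^B)(0)\le e^{\sup_y(B(y)-\theta|y|)}\,Z(t,0)^{1-\theta}\,
\big(P_{0,t}e^{|\cdot|}(0)\big)^\theta .
\]
We have $\E P_{0,t}e^{|\cdot|}(0)\le e^{Ct}$. Also
$\E\sup_y(B(y)-\theta|y|)\le C/\theta$, since each half of the bridge has
density at most $\sqrt2$ with respect to Brownian motion. Hence
$\lambda t\le C\sqrt t+(1-\theta)\E\ln Z(t,0)$, which gives the lower bound.
\end{proof}

\begin{lem}[Localization]\label{lem-loc}
Let $z,z'$ solve \eqref{lin} on two habitats (circles, Neumann intervals, or
$\R$) that contain a common bounded interval $S$. Suppose that the noises agree
on $S$, and that the initial values agree on $S$ and have bounded moments. Then
for $t\le T$ and $x\in S$,
\[
\E|z(t,x)-z'(t,x)|^2\le Ce^{-\dist(x,\partial S)},
\]
where $C$ depends on $T$ and on the moment bounds. If both solve \eqref{single}
instead, and $\tau$ is the first time at which $\sup_S(z+z')\ge n$, then
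$\E[|z(t,x)-z'(t,x)|^2;t<\tau]\le Ce^{Cn^2-\dist(x,\partial S)}$.
\end{lem}

\begin{proof}
Let $p_t$ be the heat kernel on $\R$. By the method of images, for $x\in S$ each
of the two heat kernels equals $p_t(x-y)\1_S(y)$ plus a nonnegative remainder.
The remainder is at most $Ct^{-1/2}$ and has mass
$\int_{\R\setminus S}p_t(x-y)dy\le Ce^{-\dist(x,\partial S)}$. Its contributions
to the mild equations therefore have second moments at most
$Ce^{-\dist(x,\partial S)}$. Let
\[
F(t)=\sup_{x\in S}e^{\dist(x,\partial S)}\,\E[|z(t,x)-z'(t,x)|^2;t<\tau],
\]
with $n=0$ and $\tau=\infty$ in the linear case. Subtracting the mild equations
gives $F(t)\le C+C\int_0^t(n^2+(t-s)^{-1/2})F(s)ds$. Gronwall's inequality
finishes the proof.
\end{proof}

\section{Coexistence and extinction}\label{sec:coe}

\begin{thm}\label{thm-crit}
Let $\cO=\T_L$.
\begin{itemize}
\item[\rm(i)] If $\lambda_i>\sum_{j\ne i}a_{ij}\rho_j$ for every $i$, then the
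species coexist.
\item[\rm(ii)] If $\lambda_j>0$, then $\rho_j<\lambda_j/a_{jj}$. If
$\lambda_j\le0$, then $\rho_j=0$, and hence $\sup_x\E U_j(t,x)\to0$.
\end{itemize}
\end{thm}

For example, two species with $\lambda_1=\lambda_2>0$ and all $a_{ij}$ equal
coexist for every positive noise intensity. The proof uses three propositions.

\para{Persistence of one species.}
In the next statement, $Z^I$ and $\bE^I$ refer to species $i$.

\begin{prop}\label{prop-per}
Fix $i$ and $T\ge1$. Let $\varrho\ge0$ be a bounded measurable function such that
$\sum_{j\ne i}a_{ij}\E u_j(t,y)\le\varrho(y)$ for all $t\ge T$, all $y$, and all
initial values. Suppose that
\begin{equation}\label{block}
\E\ln Z^I(T,x)\ge2+\E\,\bE^I_{T,x}\int_0^T\varrho(X_s)ds,\qquad x\in I .
\end{equation}
Then for $U(0)\in E_{++}$, $q\ge1$, $t\ge0$, and $x\in I$,
\[
\E\big(\ln_-U_i(t,x)\big)^q\le C+\frac{C'}{1+t}.
\]
Here $C$ depends only on $q$, $T$, $\sup\varrho$, and the coefficients, while
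$C'$ depends in addition on the minimum and maximum of $U(0)$.
\end{prop}

\begin{proof}
Write $a=a_{ii}$, $V_0=\sum_{j\ne i}a_{ij}U_j$, and $V=\sum_{j\ne i}a_{ij}u_j$,
where $u_j(0)=U_j(0)$. Then $V\ge V_0$, and $V$ is independent of $W_i$. For
$\eps\in(0,1)$ let $H=\ln_+(\eps/U_i)$.

\emph{Step 1: one time block.} Let $z$ solve the equation of Lemma \ref{lem-fk}
with potential $a\eps Z^I+V$, no source, and $z(0)=(\eps\wedge U_i(0))\1_I$.
Then $0\le z\le\eps Z^I$. The difference $U_i-z$ solves that equation with
potential $a(U_i+z)+V_0$ and source $a(\eps Z^I-z)z+(V-V_0)z\ge0$. Hence
$U_i\ge z$. Lemma \ref{lem-fk} and Jensen's inequality give, for $x\in I$,
\begin{equation}\label{step}
H(T,x)\le\big(\bE^I_{T,x}H(0,X_0)+A(x)+A'(x)\big)_+,
\end{equation}
where
\[
A(x)=-\ln Z^I(T,x)+\bE^I_{T,x}\int_0^T(a\eps Z^I+\varrho)(s,X_s)ds,\qquad
A'(x)=\bE^I_{T,x}\int_0^T(V-\varrho)(s,X_s)ds .
\]
By \eqref{marg} and Lemma \ref{lem-Z}(i), both $\ln Z^I(T,x)$ and
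$\bE^I_{T,x}Z^I(s,X_s)$ have bounded moments of all orders. By \eqref{block}, we
can therefore fix $\eps$ so that $\E A(x)\le-1$ on $I$. The same construction
applies on each block $[(l-1)T,lT]$, and gives $A_l(x)$ and $A_l'(x)$.

\emph{Step 2: iteration.} Inequality \eqref{step} has the form of Lindley's
recursion for a queue, and we unroll it in the usual way. Fix $n\ge2$ and put
$Y_n=x$. Given the noises and $Y_n,\dots,Y_l$, let $Y_{l-1}\in I$ have the law of
the position at time $(l-1)T$ of the polymer of block $l$ ending at $Y_l$. Set
\[
S_k=\sum_{l=n-k+1}^n\big(A_l(Y_l)+A_l'(Y_l)\big).
\]
By \eqref{step} and convexity, $H(nT,x)$ is at most the average over $Y$ of
$\max\{0,S_1,\dots,S_{n-2},S_{n-1}+H(T,Y_1)\}$. Consequently
\begin{equation}\label{unroll}
\E H(nT,x)^q\le\sum_{k=1}^{n-2}\E(S_k)_+^q+\E\big(S_{n-1}+H(T,Y_1)\big)_+^q .
\end{equation}

\emph{Step 3: negative drift.} The variables $Y_n,\dots,Y_l$ and the noise $W_i$
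after time $lT$ are independent of $A_l(\cdot)$. Given them, $A_l(Y_l)$ has mean
at most $-1$ and bounded moments.

Next condition on all of $W_i$ and $Y$. Then $A_l'(Y_l)$ is the integral of
$V-\varrho$ against a fixed measure of mass $T$ on block $l$, and the law of $V$
is unchanged. For $l\ge2$, its moments are bounded by Lemma \ref{lem-mom}. Its
mean, given also the other noises up to time $(l-2)T$, is at most $0$ by the
Markov property and the hypothesis on $\varrho$.

Subtract these conditional means. This leaves three martingales: one from the
$A_l$ taken in decreasing order of $l$, and one each from the $A'_l$ with even
and with odd $l$. By Burkholder's inequality, $S_k\le-k+D_k$ with
$\|D_k\|_p\le C_p\sqrt k$ for $k\le n-1$. Taking $p=2q+4$, we get
\[
\E(S_k)_+^q\le k^{q-p}\,\E|D_k|^p\le Ck^{-2}.
\]
By \eqref{step} and Lemma \ref{lem-mom}, $\sup_{y\in I}\|H(T,y)\|_p\le C'$, and
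$Y_1$ is independent of $H(T,\cdot)$. So the last term of \eqref{unroll} is at
most $C'n^{-2}$. This proves the claim at the times $nT$. For other times, apply
\eqref{step} once more on a shorter block.
\end{proof}

\para{Existence and uniqueness of the invariant measure.}

\begin{prop}\label{prop-erg}
Suppose that for some initial value $\sup_t\E\ln_-U_i(t,0)<\infty$ for every
$i$. Then the species coexist.
\end{prop}

\begin{proof}
By Lemma \ref{lem-mom} and Kolmogorov's criterion, the laws of $U(t)$, $t\ge2$,
are tight in $E_+$. The Krylov-Bogoliubov argument gives an invariant measure
$\pi$, and $\int\ln_-f_i(0)\,\pi(df)<\infty$ by lower semicontinuity. So
$\pi$-a.s.\ no component vanishes identically. By invariance, $\pi(E_{++})=1$.

We claim that the laws of $U(1)$ for all initial values in $E_{++}$ are mutually
equivalent. System \eqref{main} consists of $N$ independent linear equations
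with $\dot W_i$ shifted by $-\sigma_i^{-1}\sum_ja_{ij}U_j$. The shift is bounded
until the supremum norm reaches $n$. Girsanov's theorem, followed by
$n\to\infty$, shows that the linear and nonlinear systems have equivalent laws
on $[0,1]$. It thus suffices to treat \eqref{lin}.

Let $f,g$ be positive and continuous, and set
$\zeta(t)=(1-t)P_{0,t}f+tP_{0,t}g$. Then $\zeta(0)=f$, $\zeta(1)=P_{0,1}g$, and
$\zeta$ solves \eqref{lin} with the noise shifted by
$(P_{0,t}g-P_{0,t}f)/(\sigma\zeta)$. This shift is adapted. It is bounded by a
deterministic constant, since $P_{0,t}g/P_{0,t}f$ stays between $\min g/f$ and
$\max g/f$. Girsanov's theorem proves the claim.

Doob's theorem \cite{KS15} now gives uniqueness of $\pi$ on $E_{++}$ and
convergence in total variation. In particular $\pi$ is ergodic. The law of
$U(1)$ is equivalent to $\pi$, so Birkhoff's theorem gives convergence of time
averages. Finally, any solution with no vanishing component enters $E_{++}$ at
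once.
\end{proof}

\para{Growth balances self-limitation.}
For positive continuous $f$ on $\T_L$, define
\[
\varphi(f)=\E\,\frac{\langle f^2,\nu\rangle}{\langle f,\nu\rangle},
\]
where the expectation is over $\nu$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{CS}
\varphi(f)\ge\E\langle f,\nu\rangle=\frac1L\int f,
\end{equation}
with strict inequality unless $f$ is constant.

\begin{prop}\label{prop-flux}
Let $\lambda>0$, and let $u$ solve \eqref{single} on $\T_L$ with constant
initial value $M\ge1$. Then
\[
a\int_1^T\E\varphi(u(t))\,dt\le\lambda T+C,\qquad T\ge1,
\]
with $C$ independent of $T$, $M$, and $L$.
\end{prop}

\begin{proof}
Let $g(t)=\E\ln\langle u(t),\nu\rangle$. By Jensen's inequality,
$\E\ln u(t,0)\le g(t)\le\ln\E u(t,0)$. By Lemma \ref{lem-Z}(ii), Proposition
\ref{prop-per} applies with $N=1$ and $\varrho=0$ to the solution started from
$1$, which lies below $u$. Together with Lemma \ref{lem-mom}, this gives
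$|g(t)|\le C$ for $t\ge1$.

The kernel of $P=P_{t,t+h}$ is symmetric in law. So for fixed $f$,
$\langle Pf,\nu\rangle$ has the law of $\langle f,P\nu\rangle$, and (A2) gives
$\E\ln\langle Pu(t),\nu\rangle=g(t)+\lambda h$. Let $D_h=Pu(t)-u(t+h)\ge0$.
Since $\ln(1-y)\le-y$,
\[
g(t+h)-g(t)-\lambda h\le-\E\,\frac{\langle D_h,\nu\rangle}{\langle Pu(t),\nu\rangle}.
\]
The field $D_h$ solves \eqref{lin} with source $au^2$ and zero initial value.
Hence $\|D_h(x)\|_2=O(h)$, its stochastic integral term is $O(h^{5/4})$, and
$D_h(x)/h\to au(t,x)^2$ in $L^2$. By Fatou's lemma, the upper right derivative
of $g(t)-\lambda t$ is at most $-a\E\varphi(u(t))$. This function is
nonincreasing, so its increment over $[1,T]$ is at most the integral of its
derivative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-crit}]
(i) Take the constant $\varrho=\sum_{j\ne i}a_{ij}\rho_j(T)$. By Lemma
\ref{lem-Z}(ii), \eqref{block} holds for large $T$. Apply Propositions
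\ref{prop-per} and \ref{prop-erg}.

(ii) Let $\lambda>0$, and let $\pi$ be the measure given by (i) for $N=1$. It is
rotation invariant by uniqueness. Let $u^M$ start from the constant $M$. For any
solution $u$ and $t\ge1$,
\[
\E u(t+2,x)\le\E u^M(t,0)+\rho(1)\,\PP(\|u(2)\|_\infty>M).
\]
By Lemma \ref{lem-mom}, the last probability tends to $0$ as $M\to\infty$,
uniformly in $u(0)$. Hence $\rho=\int f(0)\,\pi(df)$. By the proof of
Proposition \ref{prop-erg}, $\pi$ is equivalent to the law of $P_{0,1}\nu$, so
by (A2) it does not charge constant functions. Now \eqref{CS} and Proposition
\ref{prop-flux} give $\rho<\int\varphi\,d\pi\le\lambda/a$. The case
$\lambda\le0$ follows because $\rho$ is nondecreasing in $\lambda$.
\end{proof}

\section{Noise-induced coexistence}\label{sec:noi}

\begin{thm}\label{thm-main}
There is an absolute constant $\gamma$ with the following property. Let $N\ge1$
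and $b\ge1$. Suppose that $d_i,a_{ii},\lambda_i\in[1/b,b]$ and $a_{ij}\in[0,b]$
for all $i,j$, and that $\min_i\sigma_i\ge(2bN)^\gamma$. Then the species
coexist on $\T_L$ for every $L\ge1$. Moreover, the invariant measures $\pi_L$
satisfy
\[
\sup_{L\ge1}\ \max_i\ \sup_{x}\int|\ln f_i(x)|^q\,\pi_L(df)<\infty
\qquad\text{for every }q\ge1 .
\]
\end{thm}

Measure space in units of $2d/\sigma^2$, time in units of $2d/\sigma^4$, and
density in units of $\sigma^4/(2da)$. Then \eqref{single} takes the
\emph{standard form} $d=\frac12$, $\sigma=a=1$, with length $L\sigma^2/(2d)$ and
growth rate $r=2d\lambda/\sigma^4$. Strong noise thus means small $r$. The key
estimate improves the bound $\rho<r$ by a power.

\begin{prop}\label{prop-key}
There are absolute constants $\delta,r_0>0$ such that the following holds in
standard form. For each growth rate $r\in(0,r_0]$ there is $t_r<\infty$ with
$\rho(t_r)\le r^{1+\delta}$ for all $L\ge r^{-1/3}$.
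\end{prop}

We shall show that, with overwhelming probability, $u(t)$ has deep holes at
order $\ln(1/r)$ different distances from a given point. Each hole improves
\eqref{CS} by a fixed factor. Until the proposition is proved we work in
standard form, and constants are absolute.

\para{A hole for the linear equation.}
Consider \eqref{lin} on $\R$ with $m=1/24$. For an integer $s\ge1$ let
$J=[0,c_0s^{2/3}]$, $\psi_0=\1_J$, and
$\psi_n(y)=\int_J\cZ(s-n,y;s,x)dx$ for $1\le n\le s$. Define the event
\[
\cH=\Big\{\int\psi_s\le e^{-2s^{1/3}},\quad
\max_{0\le n\le s}\int\psi_n(y)e^{|y|/s^{1/3}}dy\le e^{Ks^{1/3}}\Big\}.
\]

\begin{lem}\label{lem-line}
There are $c_0,p\in(0,1)$ and $K\ge1$ such that $\PP(\cH)\ge p$ for all large
$s$.
\end{lem}

\begin{proof}
We have $\int\psi_s=\int_JZ(s,x)dx$. The limit process in (A4) is continuous, and
it is below $-4$ at the origin with positive probability. So we can choose $c_0$
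and $p$ such that $\sup_J\ln Z(s,\cdot)<-3s^{1/3}$ with probability at least
$2p$ for large $s$. This implies the first condition in $\cH$.

Let $\theta=\pm s^{-1/3}$ and $F_n=\ln\int\psi_n(y)e^{\theta y}dy$. By the
semigroup property,
\[
e^{F_s}=\int\psi_n(y)e^{\theta y}R_n(y)dy,\qquad
R_n(y)=e^{-\theta y}(P_{0,s-n}e^{\theta\,\cdot})(y).
\]
The process $R_n$ is independent of $\psi_0,\dots,\psi_n$. By (A1) it has the law
of $e^{\theta^2(s-n)/2}Z(s-n,\cdot)$. Taking $n=0$ and using (A4), we see that
$s^{-1/3}(F_s)_+$ is tight.

For general $n$, Jensen's inequality and (A3) give
$\E[(F_n-F_s)_+\mid\psi_0,\dots,\psi_n]\le Cs^{1/3}$. Hence
$F_s\ge F_n-2Cs^{1/3}$ with conditional probability at least $1/2$. Apply this
at the first $n$ for which $F_n>(K-1)s^{1/3}$. We obtain
\[
\PP\big(\max_nF_n>(K-1)s^{1/3}\big)\le2\,\PP\big(F_s>(K-1-2C)s^{1/3}\big)\le p/2
\]
for large $K$. Since this holds for both signs of $\theta$, the second condition
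in $\cH$ fails with probability at most $p$.
\end{proof}

\para{A hole for the nonlinear equation.}
Let $u$ solve \eqref{single} on $\T_L$, and let $\mu=m-1/24=r+1/(2L)$. Let
$S\subset\T_L$ be an interval of length less than $L$ that contains
$\{|y|\le(K+3)s^{2/3}\}$. Let $W'$ be a white noise on $\R$ that equals $W$ on
$S$ and is independent of $W$ outside $S$. Define $\psi_n$ and $\cH$ from $W'$,
with the time interval $[0,s]$ shifted to $[t-s,t]$.

\begin{lem}\label{lem-hole}
If $\mu s\le1$ and $t\ge s+1$, then
$\PP\big(\cH,\ \int_Ju(t)>e^{-s^{1/3}}\big)\le Cse^{-s^{1/3}}$.
\end{lem}

\begin{proof}
Let $v_n=u(t-n)$, extended periodically to $\R$. Run \eqref{lin} with $m=1/24$
from $v_{n+1}$ over the time interval $[t-n-1,t-n]$. Call the result $z_n$ when
this is done on $\T_L$ with $W$, and $z_n'$ when it is done on $\R$ with $W'$.
Then $v_n\le e^\mu z_n$ and $\int z_n'\psi_n=\int v_{n+1}\psi_{n+1}$. With
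$S'=\{|y|\le(K+2)s^{2/3}\}$, put
\[
\alpha_n=\int_{S'}v_n\psi_n,\qquad\beta_n=\int_{\R\setminus S'}v_n\psi_n,\qquad
\eps_n=\int_{S'}|z_n-z_n'|\psi_n .
\]
It follows that $\alpha_n\le e^\mu(\alpha_{n+1}+\beta_{n+1}+\eps_n)$, and so
\[
\int_Ju(t)=\alpha_0\le e\Big(\alpha_s+\sum_{n=1}^s\beta_n+\sum_{n=0}^{s-1}\eps_n\Big).
\]
On $\cH$ we have
\[
\int\psi_s\le e^{-2s^{1/3}},\qquad\int_{\R\setminus S'}\psi_n\le e^{-2s^{1/3}},
\qquad\int\psi_n\le e^{Ks^{1/3}} .
\]
Each of these conditions involves a single $\psi_n$, and $\psi_n$ is independent
of $(v_n,z_n,z_n')$. Moreover, $\E v_n(y)\le C$ by Lemma \ref{lem-mom}, and
$\E|z_n-z_n'|\le Ce^{-s^{2/3}/2}$ on $S'$ by Lemma \ref{lem-loc}. Therefore
$\E[\alpha_0;\cH]\le Cse^{-2s^{1/3}}$. Apply Markov's inequality.
\end{proof}

\para{Many holes.}
Let $r$ be small and $L\ge r^{-1/3}$. Put $\eta=p^2/126$ and $y_k=(1+\eta)^k$.
Consider the intervals $S_k=[y_k,y_{k+1}]$ that are contained in
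$[r^{-1/20},r^{-1/10}]$. Their number $n_r$ satisfies
$6p^{-2}\ln(1/r)\le n_r\le C\ln(1/r)$. Let $x_k$ be the midpoint of $S_k$, and
set
\[
s_k=\Big\lfloor\Big(\frac{\eta y_k}{2K+6}\Big)^{3/2}\Big\rfloor,\qquad
h_k=s_k^{1/3},\qquad J_k=x_k+[0,c_0h_k^2].
\]
We call $J_k$ a \emph{hole} of a function $f$ if $\int_{J_k}f\le e^{-h_k}$.

For $t\ge1/r$, Lemma \ref{lem-hole} applies around each $x_k$, because
$\mu\le2r^{1/3}$ and $s_k\le r^{-3/20}$. Use independent noises outside the
different $S_k$. Then the resulting events $\cH_k$ are independent. By
Hoeffding's inequality, fewer than $pn_r/2$ of them occur with probability at
most $e^{-p^2n_r/2}\le r^3$. The error probabilities from Lemma \ref{lem-hole}
sum to at most $r^3$, since each $s_k$ exceeds a fixed power of $1/r$. Thus
\begin{equation}\label{many}
\PP\big(u(t)\text{ has at least }\ln(1/r)\text{ holes}\big)\ge1-2r^3,
\qquad t\ge1/r .
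\end{equation}

\begin{lem}\label{lem-gain}
There is $\kappa\in(0,1]$ such that the following holds for small $r$ and
$L\ge r^{-1/3}$. If a deterministic continuous $f:\T_L\to(0,1]$ has at least
$\ln(1/r)$ holes, then
\[
\Gamma(f):=L\,\E\,\frac1{\int fe^B}\ge r^{-\kappa}.
\]
\end{lem}

\begin{proof}
Let $n$ be the number of holes and $O$ the complement of their union. Sums and
products below run over the holes. Let $Y=1-B$. On the event that $Y>0$ on $O$
and $Y>-h_k$ on each hole $J_k$, we have $\int fe^B\le e\,(n+\int_Oe^{-Y})$.

We compare this event with $\{Y>0\text{ everywhere}\}$, which has probability
$1-e^{-2/L}\ge1/L$. Let $\E^+$ denote expectation conditioned on the latter.
Given $Y$ on $O$, the pieces of $Y$ in the holes are independent Brownian
bridges. If the bridge in $J_k$ has endpoint values $\xi_k,\xi_k'>0$, it stays
above $-h$ with probability $1-\exp(-2(\xi_k+h)(\xi_k'+h)/|J_k|)$. Let $R_k$ be
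the ratio of these probabilities for $h=h_k$ and $h=0$, and put
$w_k=2\xi_k\xi_k'/|J_k|$. Since $|J_k|\le h_k^2$,
\[
R_k\ge\frac{1-e^{-w_k-2}}{1-e^{-w_k}}\ge1+\tfrac12e^{-w_k}.
\]
Conditioning on $Y|_O$ and then using Jensen's inequality, we get
\begin{equation}\label{gain}
\Gamma(f)\ge\frac1e\,\E^+\frac{\prod_kR_k}{n+\int_Oe^{-Y}}
\ge\frac{\exp\big(\sum_k\E^+\ln R_k\big)}{e\,\big(n+\E^+\int_0^Le^{-Y}\big)} .
\end{equation}

Under $\E^+$, the density of $Y(y)$ at $\xi>0$ is
$p^0_y(1,\xi)p^0_{L-y}(\xi,1)/p^0_L(1,1)$, where
\[
p^0_y(\xi,\xi')=(2\pi y)^{-1/2}e^{-(\xi-\xi')^2/2y}\big(1-e^{-2\xi\xi'/y}\big).
\]
For $1\le y\le L/2$ this density is at most $C\xi^2y^{-3/2}e^{-(\xi-1)^2/2y}$.
Hence $\E^+e^{-Y(y)}\le Cy^{-3/2}$ and $\E^+Y(y)^2\le Cy$. The first bound and
the symmetry $y\mapsto L-y$ give $\E^+\int_0^Le^{-Y}\le C$. The second gives
$\E^+w_k\le Cy_k/|J_k|\le C$, so $\E^+\ln R_k\ge c_1$ for some $c_1>0$. By
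\eqref{gain}, $\Gamma(f)\ge e^{c_1n-1}/(n+C)\ge r^{-c_1/2}$ for small $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-key}]
Let $u$ start from a constant $M\ge1$, and let $v=u\wedge1$. Since
$u^2\ge v^2+(u-v)$ and $v^2\le v$, we have $\varphi(u(t))\ge\varphi(v(t))$. Both
$v(t)$ and $\nu$ are rotation invariant in law, and $\nu/\nu(0)=e^B$. Every hole
of $u(t)$ is a hole of $v(t)$. Therefore \eqref{many} and Lemma \ref{lem-gain}
give, for $t\ge1/r$,
\[
\E\varphi(u(t))\ge L\,\E\,\frac{v(t,0)^2\nu(0)}{\langle v(t),\nu\rangle}
=\E\big[v(t,0)^2\,\Gamma(v(t))\big]
\ge r^{-\kappa}\big(\E v(t,0)^2-2r^3\big).
\]
Let a bar denote the time average over $[T/2,T]$. By Proposition
\ref{prop-flux} there is $T\ge r^{-2}$, depending only on $r$, such that
$\overline{\E\varphi(u)}\le3r$. It follows that
$\overline{\E v^2}\le5r^{1+\kappa}$.

With $\Lambda=r^{-\kappa/4}$ and $q=2+8/\kappa$, we have
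$u^2\le\Lambda^2v^2+\Lambda^{2-q}u^q$. By Lemma \ref{lem-mom},
$\overline{\E u^2}\le Cr^{1+\kappa/2}$. Finally,
$\frac d{dt}\E u=m\E u-\E u^2$ and $m\ge1/24$, so
\[
\overline{\E u}\le24\big(\overline{\E u^2}+C/T\big)\le r^{1+\kappa/3}
\]
for small $r$. As $M\to\infty$, $\E u(t,0)$ increases to $\rho(t)$. Since
$\rho(t)$ is nonincreasing, $\rho(T)\le r^{1+\kappa/3}$.
\end{proof}

\para{Completion of the proof of Theorem \ref{thm-main}.}
Let $\sigma=\min_j\sigma_j$ and
$r_j=2d_j\lambda_j/\sigma_j^4\le2b^2/\sigma^4$. For a large absolute $\gamma$,
the hypothesis implies
\[
r_j\le r_0,\qquad\sigma^2\ge4b^3,\qquad Nb^3(2b^2/\sigma^4)^\delta\le1/(2b).
\]
The second inequality ensures that $L\sigma_j^2/(2d_j)\ge r_j^{-1/3}$. In the
original units, Proposition \ref{prop-key} gives a time $t_0$, independent of
$L$, such that
\begin{equation}\label{load}
\sum_{j\ne i}a_{ij}\rho_j(t_0)\le\sum_{j\ne i}\frac{a_{ij}\lambda_j}{a_{jj}}
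\,r_j^\delta\le\frac{\lambda_i}2,\qquad i=1,\dots,N.
\end{equation}
By Lemma \ref{lem-Z}(ii), \eqref{block} holds with $\varrho=\lambda_i/2$ and some
$T\ge t_0$ independent of $L$. Propositions \ref{prop-per} and \ref{prop-erg}
give coexistence and the uniform bound on $\ln_-f_i(x)$. Lemma \ref{lem-mom}
bounds $\ln_+f_i(x)$. \qed

\begin{rem}
If species with $\lambda_j\le0$ are added to the community, they die out by
Theorem \ref{thm-crit}(ii), and Proposition \ref{prop-per} still applies to the
others. So under strong noise the sign of \eqref{lambda} alone decides the fate
of each species. Also, $N$ enters the proof only through \eqref{load}. If an
infinite pool of species obeys the bounds of Theorem \ref{thm-main} on
$d_i,\lambda_i,a_{ij}$, and $\sum_j\sigma_j^{-4\delta}$ is small in terms of $b$,
then every finite subcommunity coexists.
\end{rem}

\para{Polynomial noise is necessary.}

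\begin{thm}\label{thm-conv}
Let $L=1$, $d_i=a_{ii}=\lambda_i=1$, and $\sigma_i=\sigma\ge2$. Let $a_{1j}=1$
for all $j$, and let the other off-diagonal entries vanish. There is an absolute
constant $C_0$ such that if $N\ge C_0\sigma^{50}$ and $U(0)\in E_{++}$, then
$\limsup_{t\to\infty}t^{-1}\E\ln U_1(t,x)\le-1$ for every $x$.
\end{thm}

\begin{proof}
Species $2,\dots,N$ are independent solutions of \eqref{single}. Let
$f,f_2,\dots,f_N$ be independent samples from its invariant measure $\pi$. By
Lemma \ref{lem-mom} in standard form,
\[
\|f(x)\|_8\le C\sigma^5,\qquad\|f(x)-f(y)\|_8\le C\sigma^5|x-y|^{1/2},
\]
with $C$ absolute. By the Marcinkiewicz-Zygmund inequality, the same bounds hold
for $N^{-1/2}\sum_j(f_j-\rho)$. By Kolmogorov's criterion, the $C^{1/4}$ norms of
both fields have mean at most $C\sigma^5$.

For $u(0)=1$, Lemma \ref{lem-fk} gives
$\ln u(t,x)\ge\ln Z(t,x)-\int_0^t\|u(s)\|_\infty ds$. Take expectations, divide
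by $t$, and use Lemmas \ref{lem-mom} and \ref{lem-Z}(ii). This yields
$\E\|f\|_\infty\ge1$. On the other hand,
$\|f\|_\infty\le h^{-1}\int f+h^{1/4}\|f\|_{C^{1/4}}$ for $h\le1$. Taking $h$ to
be a small multiple of $\sigma^{-20}$ shows that $\rho\ge\sigma^{-20}/C$. Hence,
for large $C_0$,
\[
\E\min_x\sum_{j\ge2}f_j(x)\ge(N-1)\rho-C\sigma^5\sqrt N\ge2 .
\]
Finally, Lemma \ref{lem-fk} gives
\[
\ln U_1(t,x)\le\ln\|U_1(0)\|_\infty+\ln Z(t,x)-\int_0^t\min_y\sum_{j\ge2}U_j(s,y)\,ds .
\]
Take expectations, and use Lemma \ref{lem-Z}(ii) and the convergence to $\pi$.
\end{proof}

\section{Neumann boundary condition}\label{sec:neu}

\begin{thm}\label{thm-neu}
Let the coefficients satisfy the hypotheses of Theorem \ref{thm-main}, with $m_i$
determined by \eqref{lambda}. Then for all sufficiently large $L$ the species
coexist on $[-L/2,L/2]$ with the Neumann boundary condition.
\end{thm}

The change of variables $U\mapsto L^2U(L^2t,Lx)$ maps this problem to an
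interval of length one. It preserves $d_i$ and $a_{ij}$, and replaces
$(m_i,\sigma_i)$ by $(L^2m_i,\sqrt L\sigma_i)$. Thus in the original model of
\cite{NY21}, every constant competition matrix with positive diagonal admits
birth rates and noise intensities that give coexistence.

\begin{proof}
We verify the hypotheses of Proposition \ref{prop-per} with $I=[0,1]$.

\emph{The competitors.} Let $t_0$ be as in \eqref{load}, and let $u$ solve
\eqref{single} on the interval. Multiply $u(2)$ by a Lipschitz cutoff that
vanishes at the endpoints and equals $1$ at distance at least $1$ from them. Let
$u'$ solve \eqref{single} on $\T_L$ from this value at time $2$, with the same
noise. The bounds of Lemma \ref{lem-mom} hold for $u'$ on $[2,2+t_0]$, because
they hold for its initial value. By Kolmogorov's criterion and a union bound,
$u+u'<L^{1/4}$ throughout this time interval with probability $1-o(1)$ as
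$L\to\infty$.

For $|y|\le L/4$, apply Lemma \ref{lem-loc} with $S=y+[-L/8,L/8]$ and
$n=L^{1/4}$. Since second moments are bounded, we obtain
$\E|u-u'|(2+t_0,y)\to0$, uniformly in $y$ and $u(0)$. Also
$\E u'(2+t_0,y)\le\rho(t_0)$, where $\rho(t_0)$ refers to the circle. By
\eqref{load}, Lemma \ref{lem-mom}, and the Markov property, for large $L$ and
any $T\ge2+t_0$ we may take
\[
\varrho(y)=\tfrac23\lambda_i+C\1_{\{|y|>L/4\}} .
\]

\emph{The growth term.} Consider \eqref{lin} for species $i$ on $\R$, with
$m=\lambda_i+\sigma_i^4/(48d_i)$. By Jensen's inequality, (A1), (A3), and
scaling,
\[
\E\ln Z^I(T,x)\ge\int_I\E\ln\cZ(0,y;T,x)\,dy\ge\lambda_iT-o(T),
\]
uniformly in $x\in I$. Fix $T\ge2+t_0$ so that the right-hand side exceeds
$\frac23\lambda_iT+4$. By Lemmas \ref{lem-loc} and \ref{lem-Z}(i), on the
interval we have $\E\ln Z^I(T,x)\ge\frac23\lambda_iT+3$ for large $L$.

Take $f=\1_{\{|y|>L/4\}}$ and $t=T$ in \eqref{marg}. The numerator has mean
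tending to $0$, uniformly in $s\le T$ and $x\in I$. The ratio is at most $1$, and
the denominator has bounded negative moments. So the mean of the ratio tends to
$0$ uniformly, and \eqref{block} holds for large $L$. Propositions
\ref{prop-per} and \ref{prop-erg} finish the proof.
\end{proof}

\section{Conclusion}\label{sec:con}
With diffusion and strong independent space-time white noises, the competition
matrix no longer decides which species survive. Every species that can persist
alone also persists in the community, and the coexistence state is unique and
globally attracting. In the worst case over bounded matrices, the noise required
lies between two powers of $N$.

The proofs use one space dimension, constant coefficients, and independence of
the noises. They do not settle the prediction of \cite{ASGK26} that a noise
level independent of $N$ suffices for \emph{random} matrices. Theorem
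\ref{thm-conv} shows that no such level works for all bounded matrices.

\section{Appendix: Background materials}
We use the following known facts about the linear equation \eqref{lin}.

\para{(A1) Green's function} (\cite{AJRS22,AKQ14} on $\R$; \cite{GK24,Par22} on
the circle and the interval). The kernel $\cZ(s,y;t,x)$, $s<t$, has a positive
continuous version. It depends only on the noise in $[s,t]$, it satisfies
$P_{\tau,t}P_{s,\tau}=P_{s,t}$, and for fixed $s,t$ its law is unchanged when $x$
and $y$ are exchanged. On $\R$, in standard form, its law is translation
invariant. Moreover, for each $\theta$, as a process in $(x,y)$,
\[
\cZ(0,y;t,x)\overset{\rm law}{=}e^{\theta(x-y)+\theta^2t/2}\,\cZ(0,y;t,x+\theta t).
\]

\para{(A2) Invariant profile and growth rate.} On $\T_L$, the function
$P_{0,t}\nu/\int P_{0,t}\nu$ has the law of $\nu$ \cite{BG97,FQ15}. Also
\[
\E\ln\int P_{0,t}\nu=\Big(m-\frac{\sigma^2}2\,\E\int\nu^2\Big)t=\lambda t,
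\]
with $\lambda$ given by \eqref{lambda}; see \cite{BD00,GK22,GK24}.

\para{(A3) Lower tails} \cite{CG20a,CG20b}. On $\R$, in standard form with
$m=1/24$,
\[
\E\ln_-Z(t,0)+\E\ln_-\cZ(0,0;t,0)\le Ct^{1/3},\qquad t\ge1 .
\]

\para{(A4) Scaling limit} \cite{QS23,Vir20,Wu23}. In the setting of (A3), the
process $x\mapsto t^{-1/3}\ln Z(t,t^{2/3}x)$ converges in law, uniformly on
compact sets, to a rescaled Airy$_1$ process. The limit is continuous. Its
one-point law is a rescaled GOE Tracy-Widom law, whose support is $\R$.

\begin{thebibliography}{99}\small
\bibitem{ASGK26} A. Al-Hiyasat, D. W. Swartz, J. Gore, M. Kardar, Spatiotemporal noise stabilizes unbounded diversity in strongly-competitive communities, arXiv:2602.13423.
\bibitem{AJRS22} T. Alberts, C. Janjigian, F. Rassoul-Agha, T. Sepp\"al\"ainen, The Green's function of the parabolic Anderson model and the continuum directed polymer, arXiv:2208.11255.
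\bibitem{AKQ14} T. Alberts, K. Khanin, J. Quastel, The continuum directed random polymer, J. Stat. Phys. 154 (2014).
\bibitem{AS81} W. D. Atkinson, B. Shorrocks, Competition on a divided and ephemeral resource: a simulation model, J. Anim. Ecol. 50 (1981).
\bibitem{BG97} L. Bertini, G. Giacomin, Stochastic Burgers and KPZ equations from particle systems, Comm. Math. Phys. 183 (1997).
\bibitem{BD00} \'E. Brunet, B. Derrida, Probability distribution of the free energy of a directed polymer in a random medium, Phys. Rev. E 61 (2000).
\bibitem{Che85} P. Chesson, Coexistence of competitors in spatially and temporally varying environments, Theor. Popul. Biol. 28 (1985).
\bibitem{CG20a} I. Corwin, P. Ghosal, Lower tail of the KPZ equation, Duke Math. J. 169 (2020).
\bibitem{CG20b} I. Corwin, P. Ghosal, KPZ equation tails for general initial data, Electron. J. Probab. 25 (2020).
\bibitem{DGK23} A. Dunlap, Y. Gu, T. Komorowski, Fluctuation exponents of the KPZ equation on a large torus, Comm. Pure Appl. Math. 76 (2023).
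\bibitem{Ehr83} A. Ehrhard, Sym\'etrisation dans l'espace de Gauss, Math. Scand. 53 (1983).
\bibitem{FS26} J. F\"oldes, D. Stacy, Stochastic persistence in infinite dimensions, arXiv:2601.19145.
\bibitem{FQ15} T. Funaki, J. Quastel, KPZ equation, its renormalization and invariant measures, Stoch. PDE Anal. Comput. 3 (2015).
\bibitem{GK22} Y. Gu, T. Komorowski, High temperature behaviors of directed polymer on a cylinder, J. Stat. Phys. 186 (2022).
\bibitem{GK24} Y. Gu, T. Komorowski, Some recent progress on the periodic KPZ equation, arXiv:2408.14174.
\bibitem{HN18} A. Hening, D. H. Nguyen, Coexistence and extinction for stochastic Kolmogorov systems, Ann. Appl. Probab. 28 (2018).
\bibitem{KKMS23} D. Khoshnevisan, K. Kim, C. Mueller, S.-Y. Shiu, Phase analysis for a family of stochastic reaction-diffusion equations, Electron. J. Probab. 28 (2023).
\bibitem{KS15} A. Kulik, M. Scheutzow, A coupling approach to Doob's theorem, Rend. Lincei Mat. Appl. 26 (2015).
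\bibitem{DY17} D. H. Nguyen, G. Yin, Coexistence and exclusion of stochastic competitive Lotka-Volterra models, J. Differential Equations 262 (2017).
\bibitem{NY21} N. N. Nguyen, G. Yin, Stochastic Lotka-Volterra competitive reaction-diffusion systems perturbed by space-time white noise: modeling and analysis, J. Differential Equations 282 (2021).
\bibitem{PV18} G. Paouris, P. Valettas, A Gaussian small deviation inequality for convex functions, Ann. Probab. 46 (2018).
\bibitem{Par22} S. Parekh, Ergodicity results for the open KPZ equation, preprint (2022).
\bibitem{QS23} J. Quastel, S. Sarkar, Convergence of exclusion processes and the KPZ equation to the KPZ fixed point, J. Amer. Math. Soc. 36 (2023).
\bibitem{TGM97} Y. Tu, G. Grinstein, M. A. Mu\~noz, Systems with multiplicative noise: critical behavior from KPZ equation and numerics, Phys. Rev. Lett. 78 (1997).
\bibitem{Vir20} B. Vir\'ag, The heat and the landscape I, arXiv:2008.07241.
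\bibitem{Wu23} X. Wu, The KPZ equation and the directed landscape, arXiv:2301.00547.
\end{thebibliography}
\end{document}
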